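\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ithm}{Theorem}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ch}{\mathrm{ch}}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tY}{\widetilde{Y}}

\title{Holonomy $\Spin(7)$, orientations and the Steenrod squares}
\author{Claude}
\date{Autonomous unpublished manuscript}



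\begin{document}

\maketitle

\begin{abstract}
Signs in gauge theory on a spin $8$-manifold come from an orientation of the space of connections modulo gauge. The obstruction to such an orientation is the cube of a differential character, and is computed by a Steenrod square. We construct a closed simply connected manifold with holonomy exactly $\Spin(7)$ on which the obstruction is non-zero. On this manifold the space of connections is non-orientable for every $SU(m)$-bundle with $m \ge 4$, and the condition of Joyce and Upmeier fails.
\end{abstract}


\section{Introduction}
\label{sec:introduction}

Donaldson and Thomas \cite{D-T} proposed to count \textit{$\Spin(7)$-instantons} on Riemannian $8$-manifolds with holonomy $\Spin(7)$. An integer count requires an orientation of the moduli space. As in four dimensions, one tries to obtain it by restriction from the space of all connections.

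\medskip

The precise notion is as follows. Let $X$ be a closed connected Riemannian spin $8$-manifold. Its half-spinor bundles $S^{\pm}$ are real, and so is the Dirac operator $\cD : \Gamma(S^+) \to \Gamma(S^-)$. Let $P \to X$ be a principal bundle with compact structure group $G$. We write $\cA_P$ for the space of connections and $\cG_P$ for the gauge group. The determinant lines of $\cD$ twisted by $\ad P$ form a $\cG_P$-equivariant real line bundle on the contractible space $\cA_P$. The action on its two orientations is a homomorphism
$$
w : \ \cG_P \longrightarrow \Z_2 .
$$
The quotient $\cB_P = \cA_P/\cG_P$ is called \textit{orientable} if $w = 0$.

For unitary structure groups, orientability was proved by Cao and Leung \cite{C-L} and by Mu\~noz and Shahbazi \cite{M-S} under vanishing assumptions on the odd cohomology of $X$. It was stated without any assumption by Cao, Gross and Joyce \cite{C-G-J}. Joyce and Upmeier \cite{J-U} found that the statement is false for $X = SU(3)$, and proved it under an additional condition. For $\alpha \in H^3(X; \Z)$ with mod $2$ reduction $\bar\alpha$, we put
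$$
Q(\alpha) = \langle \bar\alpha \cup \Sq^2 \bar\alpha, [X] \rangle \in \Z_2 .
$$
Then their condition is
$$
Q(\alpha) = 0 \quad \mbox{for all} \ \alpha \in H^3(X; \Z). \eqno{(*)}
$$

The manifold $SU(3)$ has no metric with holonomy $\Spin(7)$. Whether $(*)$, or orientability itself, can fail on a closed manifold with this holonomy is left open in \cite{J-U} and in the erratum to \cite{C-G-J}. The closest example in the literature is due to Karpov \cite{Ka}: it is a non-compact Calabi--Yau fourfold with a non-orientable moduli stack of compactly supported complexes.

\medskip

We show that both do fail.

\begin{ithm} \label{ithm:main}
There exist a closed simply connected Riemannian $8$-manifold $M$ with holonomy group $\Spin(7)$ and a class $\alpha_M \in H^3(M; \Z)$ such that $\alpha_M \cup \alpha_M = 0$ and $Q(\alpha_M) = 1$. The space $\cB_P$ is not orientable in either of the following cases:
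\begin{list}{}{\parsep=-2pt\topsep=4pt}
\item[(a)]
$P$ is any principal $U(m)$- or $SU(m)$-bundle over $M$ with $m \ge 4$;

\item[(b)]
$P = M \times G$, where $G$ is a compact connected Lie group having a simple factor whose type is neither $A_1$ nor $B_2$.
\end{list}
\end{ithm}

It follows that $M$ carries no \textit{flag structure}, the datum from which canonical orientations are built in \cite{J-U}, since such a structure exists exactly when $(*)$ holds. The theorem is about $\cB_P$. We do not prove that an orientation-reversing loop can be chosen to consist of instantons.

\medskip

Our starting point is Gomi's theorem \cite{Go} that the square of a differential character of even degree is one half of a Steenrod square. His proof takes the homotopy which exchanges the two factors and divides it by $2$. We apply this argument to the determinant line of a \emph{pair} of connections, and obtain $w$ in terms of $Q$. The resulting formula is implicit in the bordism computations of \cite{J-U}; the proof given here uses only the index theorem.

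The example rests on a parity fact resembling the lowest case of Gomi's theorem. A real cubic curve with connected real locus is a torus with its two factors exchanged, so it has a class in degree one whose product with its conjugate is odd. We place such a cubic in a Calabi--Yau orbifold, where it parametrizes pairs of conjugate surfaces, and apply Joyce's construction \cite{Jo}. The orbifold comes from a degenerate member of a family of complete intersections already used by Joyce.

\bigskip

The paper has two further sections. Section \ref{sec:orientation} recalls differential characters, computes $w$, and derives a necessary and sufficient condition for orientability. Section \ref{sec:holonomy} recalls Joyce's construction, describes the orbifold and its conjugate divisors, and ends with the proof of Theorem \ref{ithm:main}.


\section{Differential characters and orientations}
\label{sec:orientation}


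\subsection{The square of a differential character}

A \textit{differential character} \cite{Ch-S} of degree $\ell$ on a manifold $N$ is a homomorphism $\chi$ from smooth $\ell$-cycles to $\R/\Z$ whose value on a boundary $\partial \tau$ is $\int_\tau \omega$ modulo $\Z$, for a fixed $(\ell+1)$-form $\omega$. The form $\omega$ is called the curvature. It represents the real image of a characteristic class in $H^{\ell+1}(N; \Z)$, and every integral class arises in this way. For example, the holonomy of a Hermitian line bundle with connection is a character of degree $1$, whose characteristic class is the first Chern class.

Gomi's theorem \cite{Go} says that, if $\chi$ has degree $2k$ and characteristic class $c$, then
$$
(\chi \cup \chi)(z) = \frac{1}{2} \langle \Sq^{2k} \bar{c}, z \rangle \mod \Z
$$
for every $(4k+1)$-cycle $z$. Let $k = 1$ and $c = \alpha$. On an $8$-manifold $X$, multiplication by $\chi$ gives $(\chi \cup \chi \cup \chi)(X) = Q(\alpha)/2$. Passing to characteristic classes instead, we recover the classical identity
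\begin{equation} \label{eq:square}
\alpha \cup \alpha = \beta(\Sq^2 \bar\alpha),
\end{equation}
where $\beta$ is the integral Bockstein homomorphism.

For $k = 0$, the argument applies to every skew character on a product, whether or not it is a cup product. Let $T$ be the involution of $S^1 \times S^1$ exchanging the factors, and $\Delta$ the diagonal circle.

\begin{lem} \label{lem:diagonal}
Let $\chi$ be a differential character of degree $1$ on $S^1 \times S^1$ with curvature $\omega$. If $T^*\chi = -\chi$, then
$$
\chi(\Delta) = \frac{1}{2} \int_{S^1 \times S^1} \omega \mod \Z .
$$
\end{lem}

\begin{proof}
We put $S^1 = \R/\Z$ and $e = S^1 \times \{ 0 \}$. The triangle $\tau = \{ 0 \le t \le s \le 1 \}$ has boundary $e + T_*e - \Delta$. Since $\chi(e) + \chi(T_*e) = 0$, we get $\chi(\Delta) = -\int_\tau \omega$. The map $T$ reverses the orientation, sends $\omega$ to $-\omega$, and carries $\tau$ to the complementary triangle. So $\int_\tau \omega$ is half of the total integral. The total integral is an integer, and hence the sign does not matter.
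\end{proof}

For the holonomy of a line bundle, the lemma is a case of the classical congruence between the degree of a line bundle on a real curve and the first Stiefel--Whitney class of its real part.


\subsection{The orientation homomorphism}

Let $X$ be a closed connected Riemannian spin $8$-manifold, $P$ a principal $U(m)$- or $SU(m)$-bundle, and $E$ the associated Hermitian vector bundle. The mapping torus of $u \in \cG_P$ is a vector bundle $E_u$ over $S^1 \times X$. A unitary connection on $E_u$ gives a family of operators $\cD \otimes \ad E_u$ parametrized by $S^1$. We write $\lambda$ for its real determinant line bundle. By definition,
$$
w(u) = \langle w_1(\lambda), [S^1] \rangle .
$$
It makes no difference here whether $\ad E_u$ has fibre $\mathfrak{u}(m)$ or $\mathfrak{su}(m)$, because a trivial summand contributes a constant family.

Let $\theta$ generate $H^1(S^1; \Z)$. We use the same letter for $E$ and its pull-back to $S^1 \times X$. The virtual bundle $E_u - E$ is trivial over $\{ 0 \} \times X$, so that
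$$
c_k(E_u - E) = \theta \times a_{2k-1}, \qquad a_{2k-1} \in H^{2k-1}(X; \Z).
$$

\begin{dfn}
We put $\alpha(u) = a_3 \in H^3(X; \Z)$.
\end{dfn}

All products of these Chern classes vanish, since $\theta^2 = 0$. Wu's formula $\Sq^2 \bar{c}_2 = \bar{c}_3 + \bar{c}_1 \bar{c}_2$ therefore reads
\begin{equation} \label{eq:wu}
\Sq^2 \bar{a}_3 = \bar{a}_5 .
\end{equation}

\begin{prop} \label{prop:formula}
We have $\alpha(u) \cup \alpha(u) = 0$ and $w(u) = Q(\alpha(u))$.
\end{prop}

\begin{proof}
The first assertion follows from (\ref{eq:square}) and (\ref{eq:wu}).

For the second, we may assume $a_1 = 0$. Indeed, let us replace $(E, u)$ by $(E \oplus \C, u \oplus \det u^{-1})$. This kills $a_1$ and does not change $a_3$. It adds to $\ad E_u$ a trivial line and a complex vector bundle. The operator twisted by the latter is complex linear, so its real determinant line is oriented. Thus $w(u)$ is also unchanged.

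Let $E_s$ be the restriction of $E_u$ to $\{ s \} \times X$. We consider the complex determinant line bundle (see \cite{B-F})
$$
\cL \longrightarrow S^1 \times S^1, \qquad
\cL_{(s,t)} = \det \bigl( \cD \otimes \Hom(E_s, E_t) \bigr).
$$
Taking adjoints is an antilinear isomorphism from $\Hom(E_s, E_t)$ to $\Hom(E_t, E_s)$ which preserves the connections. As $\cD$ is real, it induces an antilinear involution $J$ of $\cL$ covering $T$. Over $\Delta$, the fixed part of $J$ is the real determinant line for the Hermitian endomorphisms. Multiplication of endomorphisms by $\sqrt{-1}$ identifies this line with $\lambda$.

By averaging, we choose a Hermitian metric and a unitary connection on $\cL$ which are preserved by $J$. The holonomy $\chi$ then satisfies $T^*\chi = -\chi$. Along $\Delta$ the connection preserves $\lambda$, so that $\chi(\Delta) = w(u)/2$. Lemma \ref{lem:diagonal} gives
$$
w(u) = \deg \cL \mod 2 .
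$$

It remains to compute the degree. We have
\begin{align*}
\ch(E_u) &= \ch(E) + \theta \times \left( - a_3 + \tfrac{1}{2} a_5 - \tfrac{1}{6} a_7 \right), \\
\ch(E_u^*) &= \ch(E^*) + \theta \times \left( - a_3 - \tfrac{1}{2} a_5 - \tfrac{1}{6} a_7 \right).
\end{align*}
By the index theorem for families \cite{A-S}, $\deg \cL$ is, up to sign, the integral over $X$ of the product of the two expressions in parentheses with $\hat{A}(X)$. Their product starts in degree $6$, so only the constant term of $\hat{A}(X)$ contributes. Hence
$$
\pm \deg \cL
= \int_X \left( - \tfrac{1}{2} a_3 a_5 + \tfrac{1}{2} a_5 a_3 \right)
= - \int_X a_3 a_5 .
$$
By (\ref{eq:wu}), this integer reduces to $Q(a_3)$.
\end{proof}


\subsection{The criterion for orientability}

We next determine the classes of the form $\alpha(u)$.

\begin{lem} \label{lem:realization}
Let $\alpha \in H^3(X; \Z)$ satisfy $\alpha \cup \alpha = 0$. Then $\alpha = \alpha(u)$ for some $u \in \cG_P$ in each of the following cases:
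\begin{list}{}{\parsep=-2pt\topsep=4pt}
\item[(a)]
$P$ is a $U(m)$- or $SU(m)$-bundle with $m \ge 4$;

\item[(b)]
$X$ is simply connected and $P = X \times SU(3)$.
\end{list}
\end{lem}

\begin{proof}
We first lift $\alpha : X \to K(\Z, 3)$ along the Postnikov tower of the stable group $SU$. There are two obstructions. The first is pulled back from $H^6(K(\Z, 3); \Z) \cong \Z_2$. This group is generated by the square of the fundamental class, so the obstruction vanishes. The second lies in $H^8(X; \Z) \cong \Z$. It vanishes because the Postnikov invariants of $SU$ have finite order.

The lift defines a class $\kappa \in K(S^1 \times X, \{ 0 \} \times X)$ with $c_1(\kappa) = 0$ and, after a choice of sign, $c_2(\kappa) = \theta \times \alpha$. For $m \ge 4$, the common fibre of $BU(m) \to BU$ and $BSU(m) \to BSU$ is $8$-connected, while $S^1 \times X$ has dimension $9$. So $E + \kappa$ is represented by a principal bundle which restricts to $P$ over $\{ 0 \} \times X$. Such a bundle is the mapping torus of a gauge transformation. This proves (a).

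The groups $\pi_i(SU(3))$ for $i = 3, \ldots, 7$ are $\Z, 0, \Z, \Z_6, 0$. The obstructions to lifting $\alpha$ to $SU(3)$ thus lie in $H^6(X; \Z)$ and in $H^7(X; \Z_6) \cong H_1(X; \Z_6)$. The first vanishes as before, and the second group is zero in case (b). The lift, or its pointwise inverse, is the required gauge transformation.
\end{proof}

Combining the lemma with Proposition \ref{prop:formula}, we obtain:

\begin{cor} \label{cor:criterion}
Let $P$ be a $U(m)$- or $SU(m)$-bundle over $X$ with $m \ge 4$. Then $\cB_P$ is orientable if and only if $Q(\alpha) = 0$ for all $\alpha \in H^3(X; \Z)$ with $\alpha \cup \alpha = 0$.
\end{cor}

This condition is strictly weaker than $(*)$. For $X = G_2/SO(4)$, we have
$$
H^*(X; \Z_2) = \Z_2[u_2, u_3]/(u_2^3 + u_3^2, \ u_2^2 u_3)
$$
by \cite{B-H}, and $u_3 = \Sq^1 u_2$ because $\pi_2(X) = \Z_2$. The manifold is spin, since $\Sq^2(u_3^2) = 0$. The relation $\Sq^1 \Sq^2 u_3 = u_3^2 \neq 0$ shows that $\Sq^2 u_3$ generates $H^5(X; \Z_2)$. So $Q(\beta u_2) = 1$ by Poincar\'e duality. On the other hand, an integral class of degree $3$ with zero square has zero reduction. To prove Theorem \ref{ithm:main}, therefore, it is not enough to violate $(*)$.


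\section{Manifolds with holonomy $\Spin(7)$}
\label{sec:holonomy}


\subsection{Joyce's construction}

We use the following existence theorem (\cite{Jo}, Section 5; see also \cite{Jo2}, Section 15.2). The group $\Z_4$ acts on $\C^4$ by scalars.

\begin{thm}[Joyce] \label{thm:joyce}
Let $Y$ be a compact K\"ahler orbifold of complex dimension $4$ with $c_1(Y) = 0$, and let $\sigma$ be an antiholomorphic involution of $Y$. Suppose that:
\begin{list}{}{\parsep=-2pt\topsep=4pt}
\item[(a)]
the singular set of $Y$ is finite and non-empty, and each of its points is modelled on $\C^4/\Z_4$;

\item[(b)]
the fixed set of $\sigma$ is the singular set;

\item[(c)]
the smooth locus $Y^\circ$ is simply connected, and $h^{2,0}(Y) = 0$.
\end{list}
Then one can replace a conical neighbourhood of each singular point of $Y/\sigma$ by a compact manifold with the same boundary, so that the resulting closed manifold $M$ is simply connected and has a metric with holonomy $\Spin(7)$.
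\end{thm}

The only further property of $M$ which we need is that it contains $Y^\circ/\sigma$ as an open subset, up to diffeomorphism.


\subsection{The Calabi--Yau orbifold}

We take the smooth real cubic forms
$$
f = x_0^3 + x_1^3 + x_2^3, \qquad g = x_0^3 + 2x_1^3 + 3x_2^3 .
$$
Their common zeros in $\PP^2$ are given by $(x_0^3 : x_1^3 : x_2^3) = (1 : -2 : 1)$. There are nine of them, so the intersection is transverse. Exactly one of them, which we call $o$, is real. In the weighted projective space $\PP(3,3,3,3,4,4,4)$, with coordinates $z_0, \ldots, z_3, x_0, x_1, x_2$, we put
$$
Y_0 = \{ z_0^4 + z_1^4 = f(x), \ \ z_2^4 + z_3^4 = g(x) \} .
$$

To resolve $Y_0$, let $W$ be the quotient of $(\C^4 \setminus 0) \times (\C^3 \setminus 0) \times (\C^2 \setminus 0)$ by the action
$$
(z, x, s, t) \longmapsto (\mu_1 z, \ \mu_2 x, \ \mu_3 \mu_2^3 s, \ \mu_3 \mu_1^4 t)
$$
of $(\C^*)^3$. This is a $\PP^1$-bundle over $\PP^3 \times \PP^2$.

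\begin{dfn}
We define $Y_1 \subset W$ by the equations
$$
s (z_0^4 + z_1^4) = t f(x), \qquad s (z_2^4 + z_3^4) = t g(x),
$$
and an antiholomorphic involution $\sigma$ of $Y_1$ by
$$
\sigma(z_0, z_1, z_2, z_3, x, s, t) = (\bar{z}_1, -\bar{z}_0, \bar{z}_3, -\bar{z}_2, \bar{x}, \bar{s}, \bar{t}).
$$
\end{dfn}

The involution is free, since it is already free on $\PP^3$. The classes of the two equations add up to $-K_W$, so the dualizing sheaf of $Y_1$ is trivial. The formula $(z, x, s, t) \mapsto (s^{1/4} z : t^{1/3} x)$ defines a morphism $Y_1 \to Y_0$, which identifies $\{ st \neq 0 \}$ with $\{ z \neq 0, \ x \neq 0 \}$.

The locus $s = 0$ in $Y_1$ consists of nine copies of $\PP^3$. We write $\Pi$ for the copy over $o$. The locus $t = 0$ is the union of the sixteen Weil divisors
$$
F_{a,b} = \{ t = 0, \ z_0 = a z_1, \ z_2 = b z_3 \}, \qquad a^4 = b^4 = -1 .
$$
We have $\sigma(F_{a,b}) = F_{-a,-b}$, and this divisor is disjoint from $F_{a,b}$. We fix an order of the eight pairs $F_{a,b} \cup F_{-a,-b}$, and blow up their strict transforms one after another. The result is a projective variety $\tY$, to which $\sigma$ lifts as a free involution.

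\begin{lem} \label{lem:resolution}
The singular set of $Y_1$ consists of the eight disjoint curves
\begin{gather*}
\{ z_0 = z_1 = t = f = 0, \ z_2 = b z_3 \}, \qquad b^4 = -1, \\
\{ z_2 = z_3 = t = g = 0, \ z_0 = a z_1 \}, \qquad a^4 = -1 .
\end{gather*}
The map $\tY \to Y_1$ is an isomorphism away from these curves. The variety $\tY$ is smooth and has trivial canonical bundle.
\end{lem}

\begin{proof}
Along $s = 0$, smoothness of $Y_1$ follows from the transversality of the two cubics. So we put $s = 1$. If neither $(z_0, z_1)$ nor $(z_2, z_3)$ is zero, then the differentials of the two equations have independent $dz$-parts. If $(z_0, z_1) = 0$, then only the second has a non-zero $dz$-part, and the point is singular exactly when $d(tf) = 0$. This means $t = f = 0$. The case $(z_2, z_3) = 0$ is symmetric, and the first assertion follows. The second holds because a divisor on a smooth variety is Cartier.

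Near a curve of the first kind, we put $z_3 = 1$ and solve the second equation for $z_2$. Then $Y_1$ is locally the product of a disc with the threefold
$$
t f = \ell_1 \ell_2 \ell_3 \ell_4 .
$$
Here $t, f, z_0, z_1$ are coordinates, and the $\ell_i$ are the linear forms $z_0 - a z_1$. With a suitable numbering, we blow up the divisors $\{ t = \ell_i = 0 \}$ for $i = 1, \ldots, 4$ in turn. This is the standard small resolution. After the first step, the chart $\ell_1 = t v$ has the equation $f = v \ell_2 \ell_3 \ell_4$ and is smooth. The chart $t = \ell_1 t'$ has the equation $t' f = \ell_2 \ell_3 \ell_4$, and the remaining divisors become $\{ t' = \ell_i = 0 \}$. By induction, we arrive at a smooth variety, and all fibres have dimension at most one. Curves of the second kind are treated in the same way. Thus $\tY \to Y_1$ contracts no divisor, and the canonical bundle of $\tY$ is trivial.
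\end{proof}

\begin{lem} \label{lem:simply_connected}
The manifold $\tY \setminus \Pi$ is connected and simply connected, and $h^{2,0}(\tY) = 0$.
\end{lem}

\begin{proof}
The dense open subset $\{ st \neq 0 \}$ of $\tY \setminus \Pi$ is the quotient, by a free action of $\C^*$, of the smooth $5$-dimensional variety
$$
U = \{ (z, x) \mid z \neq 0, \ x \neq 0, \ z_0^4 + z_1^4 = f(x), \ z_2^4 + z_3^4 = g(x) \} .
$$
So it suffices to treat $U$. We project $U$ to $\C^3 \setminus 0$. All fibres are surfaces, and the fibres over $fg \neq 0$ are products of two affine Fermat quartics. Hence $U$ is connected. Every fibre contains a point where the projection is a submersion. By Nori's exact sequence (\cite{No}, Lemma 1.5), and since $\C^3 \setminus 0$ is simply connected, $\pi_1(U)$ is generated by loops in a general fibre.

Take a loop in the first quartic, the point of the second being fixed. We move $x$ along a path $x(r)$, $0 \le r \le 1$, on which $g$ never vanishes and $f$ vanishes only at $r = 1$. At the same time, we multiply $(z_0, z_1)$ and $(z_2, z_3)$ by continuous fourth roots of $f(x(r))/f(x(0))$ and $g(x(r))/g(x(0))$ respectively. This contracts the loop inside $U$. The same argument applies to the second quartic, so that $\pi_1(U) = 1$.

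It follows that $\tY$ is simply connected too. By the decomposition theorem \cite{Be}, a simply connected projective fourfold with trivial canonical bundle either has $h^{2,0} = 0$ or is holomorphic symplectic. In the second case, $\Pi \cong \PP^3$ would be an isotropic submanifold of dimension $3$, which is impossible.
\end{proof}

The map $\tY \to Y_0$ contracts $\Pi$ to a point $p$, and is an isomorphism over a punctured Zariski neighbourhood of $p$.

\begin{dfn}
We define $Y$ by gluing $\tY \setminus \Pi$ to this neighbourhood of $p$ in $Y_0$.
\end{dfn}

\begin{prop} \label{prop:hypotheses}
The pair $(Y, \sigma)$ satisfies the hypotheses of Theorem \ref{thm:joyce}, with $Y^\circ = \tY \setminus \Pi$.
\end{prop}

\begin{proof}
Near $p$, we put $x_2 = 1$ and use transversality to solve the equations of $Y_0$ for $x_0$ and $x_1$. This identifies a neighbourhood of $p$ with one of the origin in $\C^4/\Z_4$, the coordinates being $z_0, \ldots, z_3$. The point $p$ is the only singular point of $Y$, and the only fixed point of $\sigma$. The holomorphic volume form on $\tY \setminus \Pi$ extends without zeros to the orbifold chart by Hartogs' theorem, so that $c_1(Y) = 0$.

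The image in $Y$ of an ample divisor on $\tY$ is $\mathbb{Q}$-Cartier, as $p$ is a quotient singularity. It is relatively ample over $Y_0$. So $Y$ is a projective orbifold, and is K\"ahler. Finally, $H^2(Y, \cO) = H^2(\tY, \cO)$, because quotient singularities are rational. Condition (c) now follows from Lemma \ref{lem:simply_connected}.
\end{proof}


\subsection{The conjugate divisors}

Let $C \subset \PP^2$ be the cubic $f = 0$, and let $\rho : \tY \to \PP^2$ be the projection. We also write $\sigma$ for complex conjugation on $\PP^2$, so that $\rho$ is equivariant.

\begin{lem} \label{lem:cubic}
There is $\gamma \in H^1(C; \Z)$ such that $\gamma \cup \sigma^*\gamma$ generates $H^2(C; \Z)$.
\end{lem}

\begin{proof}
A real number has a unique real cube root. So projection to $(x_0 : x_1)$ identifies the real locus of $C$ with a circle. Taking a real point as the origin, we write $C = \C/\Lambda$ with $\sigma$ an $\R$-linear reflection. In a suitable basis of $\Lambda$, a reflection either is $\mathrm{diag}(1, -1)$ or exchanges the two basis vectors. In the first case, the fixed set would consist of two circles. Hence $(C, \sigma)$ is isomorphic to $(S^1 \times S^1, T)$, and we take the generator coming from the first factor.
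\end{proof}

We fix a root $a$ of $a^4 = -1$. The equations
$$
z_0 = a z_1, \qquad f(x) = 0, \qquad s(z_2^4 + z_3^4) = t g(x)
$$
define a subscheme $D_1$ of $Y_1$. It is the blow-up of $\PP^2 \times C$ along the complete intersection $z_2^4 + z_3^4 = g = 0$, so it is reduced and irreducible of dimension $3$. Let $D \subset \tY$ be its strict transform. The divisor $D' = \sigma(D)$ is obtained in the same way from $-a$.

Both divisors are mapped to $C$ by $\rho$. Their scheme-theoretic intersection $\Theta = D \cap D'$ is a local complete intersection surface over $C$. We choose a real point $c \in C$ such that $g(c) \neq 0$ and $\Theta \to C$ is flat near $c$. This excludes only finitely many points. Let $\Gamma$ be the fibre of $\Theta$ over $c$.

\begin{lem} \label{lem:odd}
The intersection number $D \cdot \Gamma$ is odd.
\end{lem}

\begin{proof}
The curve $\Gamma$ is a Cartier divisor on $\Theta$ with trivial normal bundle. Since the canonical bundle of $\tY$ is trivial, adjunction shows that the dualizing sheaf of $\Gamma$ is the restriction of $\cO(D + D')$. The involution $\sigma$ preserves $\Gamma$ and exchanges $D$ with $D'$, so that $D \cdot \Gamma = D' \cdot \Gamma$. By the Riemann--Roch theorem, we get
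$$
D \cdot \Gamma = \frac{1}{2} \deg \omega_\Gamma = - \chi(\cO_\Gamma),
$$
where $\chi$ now denotes the Euler characteristic.

The fibre of $D_1 \cap \sigma(D_1)$ over $c$ is defined by
$$
z_0 = z_1 = 0, \qquad x = c, \qquad s(z_2^4 + z_3^4) = t g(c).
$$
It is a reduced copy of $\PP^1$ with coordinate $(z_2 : z_3)$. By Lemma \ref{lem:resolution}, it meets the singular set of $Y_1$ in the four points $z_2 = b z_3$, $b^4 = -1$. Its strict transform $R \cong \PP^1$ is contained in $\Gamma$, and agrees with $\Gamma$ except over these four points. So the kernel of $\cO_\Gamma \to \cO_R$ is a direct sum of four sheaves $\mathcal{K}_b$, each supported over one of the points. The involution exchanges $\mathcal{K}_b$ and $\mathcal{K}_{-b}$, which therefore have the same Euler characteristic. Thus
$$
\chi(\cO_\Gamma) = 1 + \sum_b \chi(\mathcal{K}_b)
$$
is odd.
\end{proof}

Let $N$ be a $\sigma$-invariant tubular neighbourhood of $C$ in $\PP^2$, and $V = \rho^{-1}(N)$. We extend $\gamma$ to $N$ and pull it back to $V$, keeping the same notation. The divisors $D$ and $D'$ are compact, so they define classes $[D], [D'] \in H^2_c(V; \Z)$.

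\begin{dfn}
We define $\alpha \in H^3(\tY; \Z)$ to be the image of $\gamma \cup [D] \in H^3_c(V; \Z)$.
\end{dfn}

\begin{prop} \label{prop:alpha}
The class $\alpha$ satisfies:
\begin{list}{}{\parsep=-2pt\topsep=4pt}
\item[(a)]
$\beta(\Sq^2 \bar\alpha) = 0$;

\item[(b)]
$\bar\alpha \cup \Sq^2 \bar\alpha = 0$;

\item[(c)]
$\langle \sigma^*\bar\alpha \cup \Sq^2 \bar\alpha, [\tY] \rangle = 1$.
\end{list}
\end{prop}

\begin{proof}
Since $\gamma$ is integral of degree one, $\Sq^1 \bar\gamma$ and $\Sq^2 \bar\gamma$ vanish. By the Cartan formula, $\Sq^2 \bar\alpha$ is the reduction of $\gamma \cup [D] \cup [D]$. This proves (a), and (b) follows from $\gamma \cup \gamma = 0$.

Modulo $2$, the number in (c) is
$$
\langle \gamma \cup \sigma^*\gamma \cup [D] \cup [D] \cup [D'], [V] \rangle
= \langle \gamma \cup \sigma^*\gamma \cup [D], [\Theta] \rangle ,
$$
where $[\Theta]$ is the fundamental cycle, with its multiplicities. By Lemma \ref{lem:cubic}, the restriction of $\gamma \cup \sigma^*\gamma$ to $\Theta$ is, up to sign, the class of the Cartier divisor $\Gamma$. So the number is $D \cdot \Gamma$ modulo $2$, and Lemma \ref{lem:odd} applies.
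\end{proof}


\subsection{The main theorem}

Let $M$ be the manifold with holonomy $\Spin(7)$ given by Theorem \ref{thm:joyce} and Proposition \ref{prop:hypotheses}.

\begin{thm} \label{thm:main}
There is a class $\alpha_M \in H^3(M; \Z)$ such that $\alpha_M \cup \alpha_M = 0$ and $Q(\alpha_M) = 1$.
\end{thm}

\begin{proof}
We have $H^*_c(Y^\circ) = H^*(\tY, \Pi)$, and $\Pi \cong \PP^3$ has no odd cohomology. So the map $H^i_c(Y^\circ; \Z) \to H^i(\tY; \Z)$ is surjective for $i = 3$ and injective for $i = 6$. We choose a lift $\alpha^\circ \in H^3_c(Y^\circ; \Z)$ of $\alpha$. Then $\beta(\Sq^2 \bar\alpha^\circ) = 0$ by Proposition \ref{prop:alpha} (a).

Let $\pi : Y^\circ \to Y^\circ/\sigma$ be the double covering, and $\pi_!$ its transfer on cohomology with compact supports. We define $\alpha_M$ to be the extension by zero of $\pi_! \alpha^\circ$ to $M$. The transfer is induced by a stable map \cite{K-P}, so it commutes with $\Sq^2$ and with $\beta$. Hence $\beta(\Sq^2 \bar\alpha_M) = 0$, and (\ref{eq:square}) gives $\alpha_M \cup \alpha_M = 0$.

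By the projection formula and the relation $\pi^* \pi_! = 1 + \sigma^*$, we also have
\begin{align*}
Q(\alpha_M)
&= \langle \pi_! \bar\alpha^\circ \cup \pi_! \Sq^2 \bar\alpha^\circ, [Y^\circ/\sigma] \rangle \\
&= \langle (\bar\alpha^\circ + \sigma^* \bar\alpha^\circ) \cup \Sq^2 \bar\alpha^\circ, [Y^\circ] \rangle \\
&= \langle (\bar\alpha + \sigma^* \bar\alpha) \cup \Sq^2 \bar\alpha, [\tY] \rangle .
\end{align*}
This equals $1$ by Proposition \ref{prop:alpha} (b) and (c).
\end{proof}

The next corollary completes the proof of Theorem \ref{ithm:main}.

\begin{cor}
In cases (a) and (b) of Theorem \ref{ithm:main}, the space $\cB_P$ is not orientable.
\end{cor}

\begin{proof}
Case (a) follows from Theorem \ref{thm:main} and Corollary \ref{cor:criterion}.

Since $M$ is simply connected, Lemma \ref{lem:realization} (b) and Proposition \ref{prop:formula} give a map $u : M \to SU(3)$ with $w(u) = 1$. Let $G$ be as in (b). We claim that there is a homomorphism $j : SU(3) \to G$ under which the Lie algebra of $G$ decomposes as
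$$
\mathfrak{g} = \mathfrak{su}(3) \oplus \R^k \oplus \mathfrak{m},
$$
with $\R^k$ a trivial and $\mathfrak{m}$ a complex representation. By assumption, either the Dynkin diagram of $G$ has a single edge, or $G$ has a factor $G_2$. In the first case, the edge determines the centralizer of a torus whose semisimple part has type $A_2$. The remaining positive roots give the complex structure on $\mathfrak{m}$. In the second case, we use $\mathfrak{g}_2 = \mathfrak{su}(3) \oplus \C^3$.

The summands $\R^k$ and $\mathfrak{m}$ contribute orientable determinant lines over the circle. Therefore $w(j \circ u) = w(u) = 1$.
\end{proof}

The type $A_1$ has to be excluded in (b). For an $SU(2)$-bundle we always have $a_5 = 0$, so that $w = 0$ by (\ref{eq:wu}) and Proposition \ref{prop:formula}.


\end{document}
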